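\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[quadratic harnesses and least squares]{On a short proof of the
characterization of quadratic harnesses with orthogonal polynomial
martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{60J25, 60G44; Secondary 33C47}
\keywords{Markov processes, polynomial martingales, quadratic harnesses,
Jacobi matrices, least squares}

\begin{abstract}
Szab\l owski showed that a Markov process with orthogonal polynomial
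martingales is a quadratic harness iff its normalized recurrence coefficients
are affine in the variance of the first martingale and satisfy five recursive
equations. We give a short proof in which the coefficients of the quadratic
regression are never computed. An orthogonal projection and one $3\times4$
matrix, independent of time, take their place. The proof covers all values of
the parameters and does not require a transition density.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note can be described in terms of measures alone. Let
$\mu(\cdot,t)$ and $\eta(\cdot,t;y,s)$ be the marginal and transition measures
of a real Markov process. Suppose that the polynomials $p_n(\cdot;t)$
orthogonal with respect to $\mu(\cdot,t)$ can be normalized so that
\[
\int p_n(x;t)\,\eta(dx,t;y,s)=p_n(y;s),\qquad s<t.
\]
Their 3-term recurrence then encodes all moments of the measures
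\[
\mu(dy,s)\,\eta(dx,t;y,s)\,\eta(dz,u;x,t),\qquad s<t<u,
\]
and two questions arise.

1. For which recurrences is the mean of $x$, given $y$ and $z$, an affine
function of $y$ and $z$? This is the \emph{harness property}.

2. For which of these is the mean of $x^2$, given $y$ and $z$, a quadratic
function of $y$ and $z$? This is the \emph{quadratic harness property}.

Szab\l owski answered them in \cite[Theorems 3 and 4]{Sz}. Our aim is a simpler
proof of the second answer, the main theorem of that paper. We prove the first
one on the way.

The proof in \cite{Sz} expands the transition density in a series, solves a
linear system for the six coefficients of the quadratic regression as functions
of $s,t,u$, inserts them in five identities, and factors the results by
computer. For standardized processes there is also the matrix method of Bryc,
Matysiak and Weso\l owski. They find the six coefficients from functional
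equations, under non-degeneracy assumptions \cite[Theorem 2.2]{BMW07}. The
resulting formulae are then used to pass from the regression to a
$q$-commutation equation for two matrices \cite[Theorem 2.3]{BMW07} and back
(\cite[Proposition 4.9]{BMW07}, \cite[Section 5]{BMW11}).

We keep their matrices and remove the step that both proofs share, namely
finding the six coefficients. The idea is as follows. Every candidate for the
regression leaves a residual, which is represented by a quadratic expression in
two fixed matrices. For the least squares candidate, six entries in the corner
of this expression vanish. Apart from an easy degenerate case, this determines
the expression up to a factor, whatever $s,t,u$ are. Its five diagonals are the
five equations.

From now on we use probabilistic notation. Let $\X=(X_t)_{t\in I}$ be a real
Markov process on an interval $I$, and put
\[
\F_{\le s}=\sigma(X_v:v\le s),\qquad \F_{s,u}=\sigma(X_v:v\notin(s,u)).
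\]
We retain the following standing assumptions of \cite{Sz}. Each $X_t$ has all
moments and infinite support. Polynomials are dense in $L_2(\mu(\cdot,t))$; by a
theorem of M.~Riesz this holds whenever $\mu(\cdot,t)$ is determined by its
moments \cite[Section 2.3]{Akh}. Finally, $EX_t$ is continuous, and $EX_sX_t$ is
continuous at the points where $s=t$. We do not need the square integrable
density $d\eta/d\mu$ of \cite[Condition 1]{Sz}, nor any assumption on the
support of $\eta$.

Section \ref{ort} translates regressions into matrices. Section \ref{har}
contains both theorems and some examples. Section \ref{open} contains remarks,
and the main theorem is proved in Section \ref{proofs}.

\section{Orthogonal martingales and their matrices}\label{ort}

Throughout, $\X$ has \emph{orthogonal polynomial martingales}. That is, there
are polynomials $p_n(x;t)$ of degree $n$ in $x$, with $p_0=1$, such that for
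$s\le t$
\[
Ep_m(X_t;t)p_n(X_t;t)=\hat p_n(t)\delta_{m,n},\qquad
E(p_n(X_t;t)|\F_{\le s})=p_n(X_s;s).
\]
With $p_{-1}=0$ they satisfy a recurrence
\begin{equation}\label{rec}
xp_n(x;t)=\alpha_{n+1}(t)p_{n+1}(x;t)+\beta_n(t)p_n(x;t)
+\gamma_{n-1}(t)p_{n-1}(x;t).
\end{equation}
For $n\ge1$ we have $\alpha_n\ne0$, and both $\alpha_n\hat p_n$ and
$\gamma_{n-1}\hat p_{n-1}$ equal $EX_tp_np_{n-1}$. Hence
\begin{equation}\label{pos}
\alpha_n(t)\gamma_{n-1}(t)>0,\qquad \gamma_0(t)=\alpha_1(t)\hat p_1(t).
\end{equation}
Put
\[
Y_t=p_1(X_t;t)=\frac{X_t-\beta_0(t)}{\alpha_1(t)},\qquad
\tau_t=EY_t^2=\hat p_1(t).
\]
For $s\le t$ we have $E(Y_t-Y_s)^2=\tau_t-\tau_s$, and $\tau_s/\tau_t$ is the
squared correlation of $X_s$ and $X_t$. So $\tau$ is non-decreasing and
continuous.

Let $J_t=(J_t(m,n))_{m,n\ge0}$ be the matrix of multiplication by $p_1$, that
is, $p_1p_n=\sum_mJ_t(m,n)p_m$ at time $t$. By \eqref{rec} and \eqref{pos} it is
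tridiagonal and
\begin{equation}\label{three}
J_t(0,0)=0,\qquad J_t(1,0)=1,\qquad J_t(0,1)=\tau_t.
\end{equation}
We write $\one$ for the identity matrix and $e_0,e_1,\dots$ for its columns. The
\emph{corner} of a matrix consists of its six entries $(m,n)$ with $m+n\le2$.

\begin{lemma}\label{dict}
Fix $s\le t\le u$. For a polynomial $Z$ in $Y_s,Y_t,Y_u$ define a matrix $[Z]$,
linear in $Z$, by
\[
[Z](m,n)=E\big(p_m(X_s;s)\,Z\,p_n(X_u;u)\big)/\hat p_m(s).
\]

i) $[Y_s^iY_t^jY_u^k]=J_s^iJ_t^jJ_u^k$ for all $i,j,k\ge0$.

ii) $[Z]=0$ iff $E(Z|\F_{s,u})=0$.

iii) The corner of $[Z]$ vanishes iff $Z$ is orthogonal to all polynomials of
degree at most $2$ in $Y_s,Y_u$.
\end{lemma}

\begin{proof}
i) For a finitely supported column $v$ put $v_t=\sum_nv(n)p_n(X_t;t)$. This is a
martingale, and $Y_tv_t=(J_tv)_t$. Conditioning on $\F_{\le t}$ and then on
$\F_{\le s}$ gives
\[
E(Y_s^iY_t^jY_u^kv_u|\F_{\le s})=(J_s^iJ_t^jJ_u^kv)_s.
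\]
Take $v=e_n$, multiply by $p_m(X_s;s)$ and integrate.

ii) If $[Z]=0$, then $E(Zf(X_s)h(X_u))=0$ for all polynomials $f,h$. Since
$Zh(X_u)\in L_2$, density of polynomials extends this to bounded measurable $f$.
For such $f$ we have $Zf(X_s)\in L_2$, so it extends also to bounded measurable
$h$. Thus $E(Z|X_s,X_u)=0$, and by the Markov property this is
$E(Z|\F_{s,u})$. The converse is clear.

iii) These polynomials are spanned by $p_m(X_s;s)p_n(X_u;u)$, $m+n\le2$.
\end{proof}

\begin{remark}
Assertions i) and ii) are in substance due to Bryc, Matysiak and Weso\l owski;
see \cite[Section 3.2]{BMW07} and, for bounded variables,
\cite[Section 5]{BMW11}. Reducing approximation in two variables to the
marginals is a device familiar from Petersen \cite{Pet}.
\end{remark}

\section{Harnesses}\label{har}

Harnesses go back to Hammersley \cite{Ham}, and quadratic harnesses to
\cite{BMW07}. We use the definitions of \cite{Sz}, which prescribe neither the
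mean nor the covariance.

\begin{definition}
$\X$ is a \emph{harness} if, for all $s<t<u$, $E(X_t|\F_{s,u})$ is a polynomial
of degree at most $1$ in $X_s,X_u$. A harness is \emph{quadratic} if moreover
each $E(X_t^2|\F_{s,u})$ is a polynomial of degree at most $2$ in $X_s,X_u$.
\end{definition}

Since $Y_t$ is an invertible affine function of $X_t$, we may replace $X$ by $Y$
in this definition. In the proofs we assume that $\tau$ is not constant. The
trivial case of constant $\tau$ is settled in Remark \ref{const}.

\subsection{Harnesses}

The next result is \cite[Theorem 3]{Sz}. Arguments for it that avoid densities
are known, see \cite{BMW07,BMW11}, \cite[Section 1.3]{BW} and
\cite[Theorems 2 and 3]{Sz2}, and the one below is of the same kind.

\begin{theorem}\label{lin}
$\X$ is a harness iff there are six number sequences such that for all $t\in I$
and $n\ge0$
\begin{equation}\label{aff}
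\begin{aligned}
\alpha_{n+1}(t)&=a_{n+1}\alpha_1(t)+\hat a_{n+1}\gamma_0(t),\\
\beta_n(t)&=\beta_0(t)+b_n\alpha_1(t)+\hat b_n\gamma_0(t),\\
\gamma_n(t)&=c_n\alpha_1(t)+\hat c_n\gamma_0(t),
\end{aligned}
\end{equation}
and
\begin{equation}\label{ini}
a_0=\hat a_0=\hat a_1=b_0=\hat b_0=c_0=0,\qquad a_1=\hat c_0=1.
\end{equation}
\end{theorem}

Let all terms with a negative index be zero, and define matrices $P,Q$ by
\[
Pe_n=a_{n+1}e_{n+1}+b_ne_n+c_{n-1}e_{n-1},\qquad
Qe_n=\hat a_{n+1}e_{n+1}+\hat b_ne_n+\hat c_{n-1}e_{n-1}.
\]
After division by $\alpha_1(t)$, condition \eqref{aff} reads
\begin{equation}\label{line}
J_t=P+\tau_tQ.
\end{equation}

\begin{proof}[Proof of Theorem \ref{lin}]
By Lemma \ref{dict}, $E(Y_t|\F_{s,u})=AY_s+BY_u+C$ iff $J_t=AJ_s+BJ_u+C\one$.
By \eqref{three} this forces $C=0$ and $A+B=1$. So for a harness any three of
the matrices $J_t$ are collinear, and hence all of them lie on one line. The
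entry $J_t(0,1)=\tau_t$ is not constant, so it parametrizes this line. This
gives \eqref{line}, and \eqref{three} gives \eqref{ini}.

Conversely, assume \eqref{line}. As $\tau$ is monotone,
$\tau_t=A\tau_s+B\tau_u$ for some $A,B$ with $A+B=1$, and then $J_t=AJ_s+BJ_u$.
\end{proof}

\subsection{Quadratic harnesses}

Given the sequences of Theorem \ref{lin}, put
\begin{gather*}
a=a_2,\quad \hat a=\hat a_2,\quad b=b_1,\quad \hat b=\hat b_1,\quad
c=c_1,\quad \hat c=\hat c_1,\\
\kappa=1+b\hat b+\hat ac,\qquad \lambda=a\hat c-\hat ac.
\end{gather*}

\begin{theorem}[{\cite[Theorem 4]{Sz}}]\label{main}
$\X$ is a quadratic harness iff \eqref{aff} and \eqref{ini} hold with sequences
that satisfy, for all $n\ge0$,
\begin{align}
&\kappa\big(\hat a\hat c\,a_{n+1}a_{n+2}+ac\,\hat a_{n+1}\hat a_{n+2}
-a\hat c\,a_{n+1}\hat a_{n+2}\big)
=(\kappa-\lambda)a\hat c\,\hat a_{n+1}a_{n+2},\label{e1}\\[4pt]
&\kappa\big(\hat a\hat c\,c_{n-2}c_{n-1}+ac\,\hat c_{n-2}\hat c_{n-1}
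-a\hat c\,\hat c_{n-2}c_{n-1}\big)
=(\kappa-\lambda)a\hat c\,c_{n-2}\hat c_{n-1},\label{e2}\\[4pt]
&\kappa\big(\hat a\hat c\,a_{n+1}(b_{n+1}+b_n-b)
+ac\,\hat a_{n+1}(\hat b_{n+1}+\hat b_n-\hat b)\big)\label{e3}\\
&\qquad-\kappa a\hat c\big(a_{n+1}(\hat b_{n+1}-\hat b)
+\hat a_{n+1}(b_n-b)\big)\notag\\
&\qquad=(\kappa-\lambda)a\hat c\,(\hat a_{n+1}b_{n+1}+a_{n+1}\hat b_n),
\notag\\[4pt]
&\kappa\big(\hat a\hat c\,c_{n-1}(b_n+b_{n-1}-b)
+ac\,\hat c_{n-1}(\hat b_n+\hat b_{n-1}-\hat b)\big)\label{e4}\\
&\qquad-\kappa a\hat c\big(\hat c_{n-1}(b_n-b)
+c_{n-1}(\hat b_{n-1}-\hat b)\big)\notag\\
&\qquad=(\kappa-\lambda)a\hat c\,(c_{n-1}\hat b_n+\hat c_{n-1}b_{n-1}),
\notag\\[4pt]
&\kappa\hat a\hat c\big(a_{n+1}c_n+a_nc_{n-1}+b_n(b_n-b)\big)\label{e5}\\
&\qquad+\kappa ac\big(\hat a_{n+1}\hat c_n+\hat a_n\hat c_{n-1}
+\hat b_n(\hat b_n-\hat b)\big)\notag\\
&\qquad-\kappa a\hat c\big(a_{n+1}\hat c_n+\hat a_nc_{n-1}
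+(b_n-b)(\hat b_n-\hat b)-b\hat b-1\big)\notag\\
&\qquad=(\kappa-\lambda)a\hat c\,(\hat a_{n+1}c_n+a_n\hat c_{n-1}+b_n\hat b_n),
\notag
\end{align}
and $(a_{n+1}+\hat a_{n+1}\tau_t)(c_n+\hat c_n\tau_t)>0$ for all $t\in I$.
\end{theorem}

\begin{proof}
See Section \ref{proofs}.
\end{proof}

\begin{remark}
Equations \eqref{e1}--\eqref{e5} are those of \cite{Sz}, in the same order, with
terms regrouped. We have corrected two misprinted indices. The initial values
are printed there as $a_1=a$, $\hat a_1=\hat a$, although \cite[Lemma 2]{Sz}
defines $a,\hat a$ through $\alpha_2$. The inequality is printed with the index
$n$ in both factors, which contradicts \eqref{ini} for $n=0$.
\end{remark}

As in \cite{BMW07}, the five equations are the diagonals of one matrix equation.
Let $\N$ be the $7$-dimensional space of polynomials of degree at most $2$ in
two non-commuting letters $\x,\y$. Define $R\in\N$ by
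\begin{equation}\label{R}
\begin{aligned}
R={}&\kappa\hat a\hat c\,(\x^2-b\x)+\kappa ac\,(\y^2-\hat b\y)\\
&+(\lambda-\kappa)a\hat c\,\x\y-\kappa a\hat c\,(\y\x-\hat b\x-b\y-1).
\end{aligned}
\end{equation}
By the definition of $P$ and $Q$,
\begin{equation}\label{PQ}
\begin{aligned}
PQe_n={}&\hat a_{n+1}a_{n+2}\,e_{n+2}
+(\hat a_{n+1}b_{n+1}+a_{n+1}\hat b_n)\,e_{n+1}\\
&+(\hat a_{n+1}c_n+a_n\hat c_{n-1}+b_n\hat b_n)\,e_n\\
&+(c_{n-1}\hat b_n+\hat c_{n-1}b_{n-1})\,e_{n-1}+c_{n-2}\hat c_{n-1}\,e_{n-2}.
\end{aligned}
\end{equation}
Exchanging letters with and without hats gives $QP$. Removing all hats gives
$P^2$, and putting hats on all coefficients gives $Q^2$. So
\eqref{e1}--\eqref{e5} say, in turn, that the coefficients of $e_{n+2}$,
$e_{n-2}$, $e_{n+1}$, $e_{n-1}$, $e_n$ in $R(P,Q)e_n$ vanish. Together they mean
\begin{equation}\label{R0}
R(P,Q)=0.
\end{equation}

\begin{example}
For the $q$-Wiener process, $-1<q\le1$, we have $Pe_n=e_{n+1}$ and
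$Qe_n=(1+q+\dots+q^{n-1})e_{n-1}$. Here $\kappa=1$, $\lambda=1+q$, and
\eqref{R0} is the identity $QP-qPQ=\one$. For the Poisson process on
$(0,\infty)$ we have $Pe_n=e_{n+1}+ne_n$ and $Qe_n=ne_{n-1}$. Here $\kappa=1$,
$\lambda=2$, and \eqref{R0} is the identity $QP-PQ=\one+Q$.
\end{example}

\begin{remark}\label{const}
If $\tau$ is constant, then $Y_s=Y_u$ a.s.\ for all $s,u$. So $\X$ is a
quadratic harness, and $J_s=[Y_s]=[Y_u]=J_u$. Put the entries $(0,1)$ and
$(2,1)$ of this matrix into $\tau Q$, and all others into $P$. Then \eqref{ini}
and \eqref{line} hold with $a=\hat c=0$, so $R=0$. Thus both theorems hold in
this case too.
\end{remark}

\section{Remarks and open problems}\label{open}

The matrices $P,Q$ and the form \eqref{R0} of the equations come from
\cite{BMW07}. When $\kappa a\hat c\ne0$, division by this number turns
\eqref{R0} into the $q$-commutation equation of that paper, with
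$q=(\lambda-\kappa)/\kappa$. Another derivation of the necessity of the five
equations is sketched in the appendix of \cite{Sz3}. What we have not found in
earlier work is the description of $R$ by its corner (Lemma \ref{corner} below)
and its use, together with least squares, to prove both implications.

Necessity in Theorem \ref{main} does not use the density of polynomials. We do
not know whether sufficiency remains true without it.

It is asked in \cite{Sz} which processes have $E(X_t^r|\F_{s,u})$ polynomial of
degree $r$ for every $r$. By Lemma \ref{dict}, these are the processes for which
each $J_t^r$ is a linear combination of the $J_s^iJ_u^j$ with $i+j\le r$. We
leave open whether \eqref{line} and \eqref{R0} always imply this.

\section{Proofs}\label{proofs}

\begin{lemma}\label{corner}
Assume \eqref{ini}. Let $\K$ be the space of all $S\in\N$ such that the corner
of $S(P,Q)$ vanishes. If $R\ne0$ in $\N$, then $R$ spans $\K$. If $R=0$, then
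$\dim\K\ge2$.
\end{lemma}

\begin{proof}
The elements $1,\x,\y$ and the four polynomials combined in \eqref{R} form a
basis of $\N$. Their corners are read from \eqref{ini} and \eqref{PQ}:
\[
\begin{array}{l|cccccc}
 &(0,0)&(1,0)&(0,1)&(2,0)&(0,2)&(1,1)\\ \hline
\one&1&0&0&0&0&1\\
P&0&1&0&0&0&b\\
Q&0&0&1&0&0&\hat b\\
P^2-bP&0&0&0&a&0&ac\\
Q^2-\hat bQ&0&0&0&0&\hat c&\hat a\hat c\\
PQ&0&0&0&0&0&\kappa\\
QP-\hat bP-bQ-\one&0&0&0&\hat a&c&a\hat c-b\hat b-1
\end{array}
\]
The first three columns show that an element of $\K$ involves only the last four
basis elements. The other three columns give three equations for its four
coordinates. Subtract from the third equation $c$ times the first and $\hat a$
times the second. This identifies $\K$ with the kernel of
\[
\begin{pmatrix}
a&0&0&\hat a\\
0&\hat c&0&c\\
0&0&\kappa&\lambda-\kappa
\end{pmatrix}.
\]
The $3\times3$ minors of this matrix, with alternating signs, are
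$\kappa\hat a\hat c$, $\kappa ac$, $(\lambda-\kappa)a\hat c$, $-\kappa a\hat c$.
These are the coordinates of $R$. So either the rank is $3$ and $R$ spans the
kernel, or the rank is smaller and $R=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The inequality in the statement follows from \eqref{pos} and \eqref{aff}. By
Theorem \ref{lin} it remains to show that a harness is quadratic iff
$R(P,Q)=0$.

Put $\ell_t=\x+\tau_t\y$. For a polynomial
$g(\xi,\zeta)=\sum_{i+j\le2}g_{ij}\xi^i\zeta^j$ write
$g(\ell_s,\ell_u)=\sum g_{ij}\ell_s^i\ell_u^j$, with the earlier time on the
left. For $s<t<u$, Lemma \ref{dict}\,i) and \eqref{line} show that
\begin{equation}\label{S}
S=\ell_t^2-g(\ell_s,\ell_u)\in\N\quad\text{satisfies}\quad
S(P,Q)=[\,Y_t^2-g(Y_s,Y_u)\,].
\end{equation}
If $\tau_s<\tau_u$, then $\ell_s,\ell_u$ arise from $\x,\y$ by an invertible
linear substitution. Hence the seven words of length at most $2$ in
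$\ell_s,\ell_u$ form a basis of $\N$. The elements $g(\ell_s,\ell_u)$ form the
hyperplane $H_{s,u}$ on which the coefficient of $\ell_u\ell_s$ is zero.

\emph{Necessity.} Since $\tau$ is continuous and not constant, we can choose
$s<t<u$ with $\tau_s<\tau_t<\tau_u$. Let $E(Y_t^2|\F_{s,u})=g(Y_s,Y_u)$. By
\eqref{S} and Lemma \ref{dict}\,ii) we have $S(P,Q)=0$, and in particular
$S\in\K$. Also $\ell_t=A\ell_s+B\ell_u$ with $AB\ne0$, so
$\ell_t^2\notin H_{s,u}$ and $S\ne0$. In either case of Lemma \ref{corner}, $R$
is a multiple of $S$. Hence $R(P,Q)=0$.

\emph{Sufficiency for $R\ne0$.} Assume $R(P,Q)=0$ and fix $s<t<u$. Let
$g(Y_s,Y_u)$ be the orthogonal projection of $Y_t^2$ on the polynomials of
degree at most $2$ in $Y_s,Y_u$. By \eqref{S} and Lemma \ref{dict}\,iii) we have
$S\in\K$. By Lemma \ref{corner}, $S$ is a multiple of $R$, so $S(P,Q)=0$. Lemma
\ref{dict}\,ii) now gives $E(Y_t^2|\F_{s,u})=g(Y_s,Y_u)$.

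\emph{Sufficiency for $R=0$.} Fix $s<t<u$. We may assume $\tau_s<\tau_t$, since
otherwise $Y_t=Y_s$. As $\dim\K\ge2$, the hyperplane $H_{s,t}$ contains a
nonzero element $g(\ell_s,\ell_t)$ of $\K$. By Lemma \ref{dict}\,i) and iii),
with $t$ in place of $u$, the variable $g(Y_s,Y_t)$ is orthogonal to itself.
Thus
\begin{equation}\label{conic}
kY_t^2+L(Y_s)Y_t+M(Y_s)=0\quad\text{a.s.},
\end{equation}
where $k$ is a number, $\deg L\le1$, $\deg M\le2$, and $k,L,M$ are not all zero.

Suppose $k=0$. Multiplying \eqref{conic} by $Y_t-Y_s$ and conditioning on
$\F_{\le s}$ gives $L(Y_s)h(Y_s)=0$, where
$h(Y_s)=E(Y_t^2|\F_{\le s})-Y_s^2$ is a polynomial in $Y_s$ with mean
$\tau_t-\tau_s>0$. Since $Y_s$ has infinite support, we get $L=0$ and then
$M=0$, a contradiction. So $k\ne0$, and
\[
E(Y_t^2|\F_{s,u})=-\big(L(Y_s)E(Y_t|\F_{s,u})+M(Y_s)\big)/k.
\]
This has degree at most $2$ in $Y_s,Y_u$, because $\X$ is a harness.
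\end{proof}

\end{document}
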